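\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\tK}{\tilde K}
\newcommand{\tF}{\tilde F}
\newcommand{\tPsi}{\tilde\Psi}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bs}{\backslash}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\PGl}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
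\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\begin{document}

\title{Twisted Borcherds products generate CM class fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G15, 11F41, 14K22}

\begin{abstract}
Bruinier and Yang proved that, for a family of quartic CM fields, the CM values of two twisted Borcherds products generate a subfield of bounded index in the CM class field. We show that on each Hilbert modular surface of prime discriminant a single twisted Borcherds product generates the whole class field at every non-biquadratic CM point, whatever the field and the order. The lift of the $j$-function does so with at most finitely many exceptions. Both results follow from separation theorems for CM points that hold in every discriminant. We also determine the function field generated by the twisted Borcherds products, which answers a question of Bruinier and Yang.
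\end{abstract}

\maketitle

\section{Introduction}
\label{sect:1}

In \cite{BY2} Bruinier and Yang, following a suggestion of Zagier, constructed a twisted form of the Borcherds lift \cite{Bo}. It attaches to every polynomial $f\in\Z[j]$ in the $j$-function a rational function $\Psi(z,f)$ on a Hilbert modular surface of prime discriminant. Ehlen \cite{Eh} extended the construction to all discriminants. Here we show that these functions can take over the role of $j$ in the theory of complex multiplication.

Let $F$ be a real quadratic field of discriminant $D$, let $\Gamma=\Sl_2(\O_F)$, and let $X=\Gamma\bs\H^2$ with its canonical model over $\Q$. We write $\tPsi_m$ for the lift of $J_m=q^{-m}+O(q)\in\Z[j]$. A CM point $z\in X$ is called \emph{primitive} if its quartic CM field $K$ is not biquadratic. We then denote by $\tK\subset\C$ its reflex field, by $M=F\tK$ the Galois closure of $K$, and by $M(z)$ the field of definition of $z$ over $M$. If $z$ has CM by $\O_K$, then $M(z)$ is the class field $L_K=MH_{\tK}$ of \cite{BY2}, where $H_{\tK}$ is the CM class field of $\tK$. All values $\Psi(z,f)$ lie in $M(z)^\times$.

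Suppose that $D=p$ is prime and that $z$ has CM by $\O_K$, where $K$ has discriminant $p^2q$ for a prime $q\equiv1\pmod 4$. Theorem 1.2 of \cite{BY2} states that
\[
[L_K:M(\tPsi_1(z),\tPsi_2(z))]\le d
\]
for an unspecified constant $d$ depending on $F$. Our first result gives index $1$, with one function, and without any condition on the discriminant of $K$ or on the order.

\begin{theorem}\label{thm:class}
Let $F=\Q(\sqrt p)$ with $p\equiv 1\pmod 4$ prime.
\begin{enumerate}
\item[(i)] There is an $f\in\Z[j]$, depending only on $F$, such that
\begin{equation}\label{eq:gen}
M(\Psi(z,f))=M(z)
\end{equation}
for every primitive CM point $z\in X$. In particular, $\Psi(z,f)$ generates $L_K$ over $M$ whenever $z$ has CM by $\O_K$.
\item[(ii)] Let $N\ge1$. For all but finitely many primitive CM points $z$, the equality \eqref{eq:gen} holds for all non-constant $f$ of degree at most $N$. In particular, $M(\tPsi_1(z))=M(z)$ with at most finitely many exceptions.
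\item[(iii)] For every primitive CM point $z$ there are infinitely many $m$ with $M(\tPsi_m(z))=M(z)$.
\end{enumerate}
\end{theorem}

Behind this lies a separation theorem, which holds for every $F$ and is not confined to Galois conjugate points. Let $\Gamma^*$ be the group generated by the Hurwitz--Maass extension of $\Gamma$ and the involution $\iota(z_1,z_2)=(z_2,z_1)$, and put $X^*=\Gamma^*\bs\H^2$. For prime $D$ this is the symmetric Hilbert modular surface. In general $\Gamma^*$ preserves $\Psi(z,f)$ up to sign.

\begin{theorem}\label{thm:sep}
Let $F$ be any real quadratic field and let $N$ be sufficiently large. In the group of $f\in\Z[j]$ of degree at most $N$, every $f$ outside a finite union of subgroups of smaller rank has the following property. If $z$ and $w$ are primitive CM points with the same reflex field, then
\[
\Psi(z,f)/\Psi(w,f)\text{ is a root of unity}\quad\Longleftrightarrow\quad w\in\Gamma^*z.
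\]
For such $f$ and every primitive CM point $z$, the value $\Psi(z,f)^2$ generates over $M$ the field of definition of the image of $z$ in $X^*$.
\end{theorem}

The third problem in \cite[Section 8]{BY2} asks whether finitely many $\tPsi_m$ generate the function field of the symmetric Hilbert modular surface. They do.

\begin{theorem}\label{thm:field}
For every $F$, finitely many of the functions $\tPsi_m^2$ generate $F(X^*)$ over $F$. If $D$ is prime, the same holds for the functions $\tPsi_m$.
\end{theorem}

The proof of Theorem \ref{thm:sep} has two parts. The first deals with one pair of inequivalent points $z,w$ at a time, and shows that $\tPsi_m(z)/\tPsi_m(w)$ fails to be an algebraic unit for infinitely many $m$ (Theorem \ref{thm:unit}). As in the algebraic method of Gross and Zagier \cite{GZ}, prime divisors of CM values come from endomorphisms of supersingular reductions. For Hilbert modular surfaces these were described in \cite{HY}, see also \cite{AGHM}. The difficulty is that the divisor of $\tPsi_m$ has components of both signs, and that the contributions of $z$ and $w$ may cancel as well. In Section \ref{sect:4} we use Bruhat--Tits trees to find an adelic vector that distinguishes the two points. In Section \ref{sect:5} we approximate it by an endomorphism in large characteristic, in such a way that no cancellation can occur.

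The second part shows that only finitely many pairs need to be considered, uniformly for all $f$ of bounded degree (Theorem \ref{thm:finite}). It follows the strategy of Pila and Zannier, which was applied to Hilbert modular surfaces in \cite{DY} and to multiplicative relations among CM values on modular curves in \cite{PT2,Fo}. The uniformity allows us to choose one $f$ for all points.

There is related work on primitive elements formed from singular moduli \cite{BFZ}, and on class fields generated by whole fields of Hilbert modular functions \cite{JKSY}. We do not prove that $f=j$ itself works in Theorem \ref{thm:class}(i), and our argument does not produce $f$ effectively. See Section \ref{sect:9}.

\section{Hilbert modular surfaces and twisted Borcherds products}
\label{sect:2}

We denote conjugation in a real quadratic field by $a\mapsto a'$. The letters $r$ and $l$ stand for rational primes, and $\epsilon=\prod_r\epsilon_r$ is the quadratic character of $\A_f^\times/\Q^\times$ attached to $F$. Let $G$ be the $\Q$-group of $g\in\Gl_2(F)$ with rational determinant. Then $G(\A_f)=G(\Q)^+G(\hat\Z)$ and
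\[
X=G(\Q)^+\bs\H^2\times G(\A_f)/G(\hat\Z).
\]
We write $[z,g]$ for the class of $(z,g)$, and simply $z$ for $[z,1]$.

Let $V=\{x\in\Mat_2(F);\ {}^tx=x'\}$ with the quadratic form $\det$, and let $L=V\cap\Mat_2(\O_F)$. To $x\in V$ we attach the hermitian form $h_x(u_1,u_2)={}^tu_1xu_2'$ on $F^2$ and, if $\det x>0$, the curve
\[
x^\perp=\{z\in\H^2;\ (z_1,1)\,x\,{}^t(z_2,1)=0\}.
\]
The group $G$ acts on $V$ by $h_{gx}(gu_1,gu_2)=\det(g)h_x(u_1,u_2)$. Then $(gx)^\perp=gx^\perp$ and $G/\mathbb G_m=\SO(V)$. The involution $\iota$ corresponds to the reflection $x\mapsto{}^tx$.

We define a Schwartz function $\psi=\prod_r\psi_r$ on $V(\A_f)$. For $r\nmid D$ let $\psi_r$ be the characteristic function of $L_r$. For $r\mid D$ put $\psi_r(x)=\epsilon_r(a)$ if $x\in L_r$, $\det x\in D\Z_r$, and $h_x(u,u)=a\in\Z_r^\times$ for some $u\in\O_{F,r}^2$. Otherwise put $\psi_r(x)=0$. This is well defined, because in the first case $x$ is equivalent to a diagonal matrix with entries $a$ and $b\in D\Z_r$. Thus $\psi$ is the genus character. The twisted Hirzebruch--Zagier divisors are
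\[
\tilde T_m=\sum_{\substack{x\in L/\{\pm1\}\\ \det x=mD}}\psi(x)\,x^\perp\qquad(m\ge1).
\]

We recall the result of \cite[Theorem 1.1]{BY2} and \cite{Eh}. For $f=\sum c(n)q^n\in\Z[j]$ the product
\[
\Psi(z,f)=\prod_{\substack{\nu\in\partial_F^{-1}\\ \nu>0}}\ \prod_{b\,(D)}\big(1-e^{2\pi i(b/D+\nu z_1+\nu'z_2)}\big)^{(\frac Db)c(D\nu\nu')}
\]
continues to a symmetric rational function on $X$ with divisor $\sum_{m>0}c(-m)\tilde T_m$. We have $\Psi(z,f)=\prod_{m>0}\tPsi_m(z)^{c(-m)}$. By the $q$-expansion principle $\Psi(z,f)$ is defined over $F$, and conjugation in $F$ takes it to its inverse (cf.\ \cite[Section 5]{BY2}). If $f$ has degree $n>0$, then $\kzxz{1}{0}{0}{nD}^\perp$ occurs in the divisor with multiplicity $c(-n)$, so $\Psi(z,f)$ is not constant.

For a finite place $v$ of $F$ consider the tree of homothety classes of lattices in $F_v^2$, with base vertex $o_v=[\O_{F,v}^2]$. By a \emph{vertex family} we mean a family $\lambda=(\lambda_v)_v$ of the form $go=(g_vo_v)_v$ with $g\in G(\A_f)$.

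\begin{lemma}\label{lem:sign}
The function $\varphi_{\lambda,r}(x)=\epsilon_r(\det g_r)\psi_r(g_r^{-1}x)$ depends only on the vertices $\lambda_v=g_vo_v$ with $v\mid r$.
\end{lemma}

\begin{proof}
Suppose that $k\in G(\Q_r)$ fixes the base vertices. Then $k=ak_0$ with $a\in F_r^\times$ and $k_0\in\Gl_2(\O_{F,r})$, and
\[
h_{k^{-1}x}(u_1,u_2)=c\,h_x(k_0u_1,k_0u_2),\qquad c=\norm(a)/\det k.
\]
Since $c^{-2}=\norm(\det k_0)$, the number $c$ is a unit. Hence $\psi_r(k^{-1}x)=\epsilon_r(c)\psi_r(x)=\epsilon_r(\det k)\psi_r(x)$.
\end{proof}

We put $\varphi_\lambda=\prod_r\varphi_{\lambda,r}$ and $\varphi^l_\lambda=\prod_{r\ne l}\varphi_{\lambda,r}$. Then $\varphi_o=\psi$ and
\begin{equation}\label{eq:equiv}
\varphi_{g\lambda}(gx)=\epsilon(\det g)\varphi_\lambda(x)\qquad(g\in G(\A_f)).
\end{equation}
The sign is $1$ for $g\in G(\Q)$.

Let $\PGl_2(F)^+$ be the group of classes with totally positive determinant. The Hurwitz--Maass extension $\Gamma_0^*$ is the stabilizer of $o$ in this group (cf.\ \cite[Chapter I.4]{Ge}). We put $\Gamma^*=\langle\Gamma_0^*,\iota\rangle$ and $\mathcal C=\langle\PGl_2(F)^+,\iota\rangle$.

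If $\gamma$ represents an element of $\Gamma_0^*$, then $\gamma\O_F^2=\fa\O_F^2$ for an ideal $\fa$ with $\fa^2=(\det\gamma)$. By Hilbert's Theorem 90 we have $\det\gamma/\norm\fa=a/a'$ with $a\in F^\times$, and so $\gamma/a\in G(\Q)^+$. This element normalizes $G(\hat\Z)$. Hence $\Gamma^*$ acts on $X$ by automorphisms defined over $\Q$. The determinant embeds $\Gamma_0^*/\Gamma$ into $F^\times/F^{\times2}$. If $D$ is prime, then the narrow class number is odd and totally positive units are squares, so that $\Gamma_0^*/\Gamma$ is trivial.

\begin{lemma}\label{lem:stab}
The function $\Psi(z,f)^2$ is invariant under $\Gamma^*$. Conversely, if $f$ is not constant and $g\in\mathcal C$ leaves $\Psi(z,f)$ invariant, then $g\in\Gamma^*$.
\end{lemma}

\begin{proof}
By \eqref{eq:equiv} the divisors $\tilde T_m$ are invariant under $\Gamma_0^*$. By the Koecher principle $\Psi(z,f)$ therefore transforms with a character of $\Gamma_0^*/\Gamma$, and this group is killed by $2$.

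For the converse let $H$ be the stabilizer of $\Psi(z,f)$ in $\operatorname{PSL}_2(\R)^2$. Its Lie algebra is normalized by the Zariski dense group $\Gamma$, so it is an ideal. It must be zero, since $\Gamma$ and one simple factor generate a dense subgroup. Thus $H$ is discrete and contains $\Gamma$ with finite index. The orbit of $o_v$ under $H\cap\PGl_2(F)$ is then finite, and its centre is fixed by this group. But $o_v$ is the only point of the tree fixed by $\Gamma$. Hence $H\cap\PGl_2(F)\subset\Gamma_0^*$. Since $\Psi(z,f)$ is symmetric, the claim follows.
\end{proof}

\section{CM points and special endomorphisms}
\label{sect:3}

A point $z\in\H^2$ defines an abelian surface $A_z$ with $H_1(A_z,\Z)=\O_F^2$, with a polarization of degree $D^2$ given up to sign by $\tr\det(u_1,u_2)$. An endomorphism of such a surface, or of its homology, is called \emph{special} if it is $F$-semilinear and self-adjoint. The formula
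\[
\det(u_1,\hat xu_2)=\sqrt D\,h_x(u_1,u_2)
\]
identifies $V$ equivariantly with the special endomorphisms $\hat x$ of $F^2$, and $\hat x^2=D\det x$. In this way $z$ gives a Hodge structure of weight $0$ on $V$. A vector $x\neq0$ is a Hodge class exactly when $z\in x^\perp$.

Now let $z$ be a primitive CM point, so that $\End(A_z)\otimes\Q=K\subset\Mat_2(F)$. Then $z$ lies on no curve $x^\perp$, and every $\Psi(z,f)$ is finite and non-zero. Let $\tF$ be the real quadratic subfield of $\tK$. We use the following standard facts (see \cite[Sections 2 and 6]{BKY} and \cite{HY}).

The endomorphism algebra of the Hodge structure $V$ is $\tK$, embedded in $\C$ by its action on $V^{1,-1}$. The space $V$ is a hermitian line over $\tK$: there is a quadratic form $Q=Q_z:V\to\tF$ with
\[
\tr Q(x)=\det x,\qquad Q(ex)=e\bar e\,Q(x)\quad(e\in\tK).
\]
It is negative at the given real place of $\tF$ and positive at the other one. Let $S\subset\SO(V)$ be the torus of $u\in\tK^\times$ with $u\bar u=1$. Its inverse image in $G$ is the torus $\tilde S$ of $\pi\in K^\times$ with $\pi\bar\pi\in\Q^\times$. Points of $S$ lift to $\tilde S$, so $S(\A_f)$ acts on vertex families. The element $-1\in S(\Q)$ is the image of the scalar $\sqrt D$ and acts trivially on them.

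By Shimura's reciprocity law, if $\sigma\in\Gal(\bar\Q/\tK)$ corresponds to the finite idele $a$ of $\tK$, then
\begin{equation}\label{eq:rec}
\sigma[z,g]=[z,\operatorname{rec}(a)g].
\end{equation}
Here $\operatorname{rec}(a)\in\tilde S(\A_f)$ is the reflex norm. Its image in $S(\A_f)$ is $(a/\bar a)^{\pm1}$, the sign depending on conventions, so every element of $S(\A_f)$ occurs. The ideles of $\tF$ map to scalars, which act trivially on $X$. Hence complex conjugation preserves the abelian extension $\tK(z)$ of $\tK$ and acts on its Galois group by inversion.

Let $\fP$ be a place of $\bar\Q\subset\C$ above a prime $l\nmid 2D$. Let $\bar V_z$ be the $\Q$-vector space spanned by the special endomorphisms of the reduction $\bar A_z$ over $\bar{\mathbb F}_l$. By means of the Tate modules we view it as a subspace of $V(\A_f^l)$. Its elements in $\End(\bar A_z)\otimes\Z_{(l)}$ are called \emph{$l$-integral}. The next lemma is known (see \cite{HY} and \cite[Section 5]{AGHM}). We include the short calculation.

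\begin{lemma}\label{lem:nearby}
Let $l$ be large in terms of $z$, and suppose that $\fl=\fP\cap\tF$ has degree one and is inert in $\tK$. Then $(\bar V_z,Q)$ is a totally positive definite hermitian line over $\tK$ with $\bar V_z\otimes\A_f^l=V(\A_f^l)$. Its $l$-integral elements form a module $\O_{\tK,(l)}\,y$, and $Q(y)$ generates the ideal $\fl\O_{\tF,(l)}$.
\end{lemma}

\begin{proof}
We may assume that $l$ is unramified in $M$ and that the orders of $K$ and $\tK$ which act are maximal at $l$. The Dieudonn\'e module of $\bar A_z$ has a basis indexed by the embeddings of $K$. Frobenius permutes this basis up to factors of valuation $0$ or $1$, according to the CM type. The special endomorphisms of the underlying $W(\bar{\mathbb F}_l)$-module form a self-dual lattice $\mathbb L$. It is the sum of four lines, indexed by the embeddings of $\tK$. Frobenius interchanges the two lines belonging to $\fl$, with factors of valuation $1$ and $-1$. It acts bijectively on the sum of the two lines belonging to $\fl'$.

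So all slopes of $\mathbb L$ vanish and $\bar A_z$ is supersingular. By Tate's theorem, $\bar V_z\otimes\A_f^l=V(\A_f^l)$, and the $l$-integral elements span the Frobenius invariants of $\mathbb L$ over $\Z_l$. These invariants generate the whole $\fl'$-part of $\mathbb L$, and a sublattice of colength one in the $\fl$-part. This gives the valuations of $Q(y)$. Conjugation by $\tilde S(\Q)$ gives the action of $\tK$, and positivity follows from that of the Rosati involution.
\end{proof}

\begin{lemma}\label{lem:ord}
Let $l\nmid 2mD$. There is a constant $c$, depending only on $m$ and $\fP$, with the following property. For every primitive CM point $z$ and every $g\in G(\A_f)$ with $g_l\in G(\Z_l)$ we have
\[
\ord_\fP\tPsi_m([z,g])=c+i^+-i^-
\]
with $i^\pm\ge0$. Moreover, $i^\pm>0$ if and only if there is an $l$-integral $y\in\bar V_z$ with $\det y=mD$ and $\varphi^l_{go}(y)=\pm1$.
\end{lemma}

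\begin{proof}
Write $g\in\gamma G(\hat\Z)$ with $\gamma\in G(\Q)^+$. Then $[z,g]=\gamma^{-1}z$, and $\gamma$ defines a prime-to-$l$ quasi-isogeny $A_{\gamma^{-1}z}\to A_z$. By \eqref{eq:equiv} we may therefore assume that $g=1$.

Let $R$ be the valuation ring at $\fP$ of a sufficiently large number field, with the valuation normalized by $\ord_\fP(l)=1$. Let $\mathcal X/R$ be the moduli scheme with full level $D$ structure of fixed determinant, whose complex points are $\Gamma(D)\bs\H^2$. It is smooth with geometrically irreducible fibres \cite{Ra}. Since $A_z$ has good reduction, $z$ extends to a section of $\mathcal X$.

Let $\mathcal Z\to\mathcal X$ be the finite unramified scheme classifying special endomorphisms $\hat y$ with $\hat y^2=mD^2$. We have $\O_F[\hat y]\otimes\Z_l\cong\Mat_2(\Z_l)$. So $\mathcal Z$ is a moduli space of PEL type that is unramified at $l$, and it is smooth over $R$ by \cite[Section 5]{Ko}. The level structure makes $\prod_{r\mid D}\psi_r(y)$ a well defined, locally constant function on $\mathcal Z$. Let $\mathcal Z^\pm$ be the part where it equals $\pm1$.

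Write $\tilde T_m=T^+-T^-$ according to the sign of $\psi$, and let $\mathcal T^\pm$ be the closure of $T^\pm$ in $\mathcal X$. As $\mathcal Z^\pm$ is flat over $R$, its image is the support of $\mathcal T^\pm$. The divisor of $\tPsi_m$ on the regular scheme $\mathcal X$ is $\mathcal T^+-\mathcal T^-$ plus a multiple of the special fibre. We obtain the lemma by pulling it back along the section.
\end{proof}

\section{Separating vectors}
\label{sect:4}

Throughout this section $z$ is a fixed primitive CM point. By a \emph{generator} we mean a generator of $V(\A_f)$ as a module over the finite adeles of $\tK$.

For a finite place $v$ of $F$, the \emph{core} of the tree at $v$ is spanned by the classes of $\O_{K,v}$-stable lattices. It is a vertex, an edge, or a line, according as $v$ is inert, ramified, or split in $K$. The \emph{foot} of a vertex $\lambda_v$ is the nearest vertex of the core, and its \emph{depth} $\delta(\lambda_v)$ is the distance to its foot. The torus $S$ preserves depths. We put $\delta_r(\lambda)=\sum_{v\mid r}\delta(\lambda_v)$.

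An edge at $\lambda_v$ is called \emph{inner} if it lies in the core or leads towards it, and \emph{outer} otherwise. There are at most two inner edges, and there are two only if $v$ splits in $K$ and $\delta(\lambda_v)=0$. In particular, outer edges always exist. Along a geodesic that starts with an outer edge, the depth increases at each step.

Let $\lambda=go$, fix $r$, and put $\Lambda=g_r\O_{F,r}^2$. For $v\mid r$ the edges at $\lambda_v$ correspond to the lines in the reduction of $\Lambda$ modulo $v$. Choose an outer edge $\kappa_v$ for each $v\mid r$, and a surjective linear form $\alpha:\Lambda\to\O_{F,r}$ whose kernel modulo $v$ is $\kappa_v$. We say that $x\in V(\Q_r)$ is \emph{adapted} to $\lambda$ and $\kappa$ if $h=h_x/\det g_r$ satisfies
\begin{equation}\label{eq:adapted}
h(u_1,u_2)\equiv\alpha(u_1)\alpha(u_2)'\pmod{rD}\qquad(u_1,u_2\in\Lambda).
\end{equation}
The adapted vectors form a non-empty open set on which $\varphi_{\lambda,r}\ne0$.

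\begin{lemma}\label{lem:tree}
Let $x$ be adapted to $\lambda$ and $\kappa$. Let $\mu$ be a vertex family with $\varphi_{\mu,r}(x)\ne0$ that differs from $\lambda$ above $r$, and let $d_v$ be the distance from $\lambda_v$ to $\mu_v$. Then there is a place $v\mid r$ with $d_v=\max_{v_1\mid r}d_{v_1}$ such that the geodesic from $\lambda_v$ to $\mu_v$ starts with $\kappa_v$.
\end{lemma}

\begin{proof}
Write $\mu=g_1o$, and let $\varpi_v$ be a uniformizer. The lattice $g_{1,v}\O_{F,v}^2$ has the form $a_v(\Lambda_v+\varpi_v^{-d_v}\O_{F,v}e_v)$. Here $e_v\in\Lambda_v$ is primitive and, if $d_v>0$, represents the first edge of the geodesic. We have $\ord_v(\det g_1/\det g)=2\ord_v(a_v)-d_v$. By assumption $h_x/\det g_{1,r}$ is integral on $g_{1,r}\O_{F,r}^2$.

If $r$ does not split in $F$, this gives $\ord_rh(e_v,e_v)\ge\frac12d_v\ord_r\norm(\varpi_v)>0$. So $\alpha(e_v)$ is not a unit, as required.

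If $r$ splits into $v$ and $v'$, then $h$ amounts to a bilinear form $b:\Lambda_v\times\Lambda_{v'}\to\Z_r$ congruent to $\alpha_v\otimes\alpha_{v'}$ modulo $r$. Say $d_v\ge d_{v'}$. Integrality gives
\[
\ord_rb(e_v,e_{v'})\ge\tfrac12(d_v+d_{v'}),\qquad \ord_rb(e_v,u)\ge\tfrac12(d_v-d_{v'})\quad(u\in\Lambda_{v'}).
\]
If $d_v>d_{v'}$, the second inequality shows that $\alpha_v(e_v)$ is not a unit. If $d_v=d_{v'}$, the first shows that one of $\alpha_v(e_v)$ and $\alpha_{v'}(e_{v'})$ is not a unit.
\end{proof}

For any choice of outer edges $\kappa_v$ at all places there is a generator $x$ all of whose components are adapted. At any single prime this follows from openness. For almost all $r$, the vertices $\lambda_v$ lie in the core and $K$ is unramified. The eigenlines of $\O_K$ modulo $v$ are then either the inner edges or irrational over the residue field, so $\alpha$ does not vanish on them. By \eqref{eq:adapted} the four coordinates of $x_r$ in an eigenbasis are units, and $x_r$ generates $L_r$ over $\O_{\tK,r}$.

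For an adapted $x$, Lemma \ref{lem:tree} and the invariance of depth show that
\begin{equation}\label{eq:rigid}
u\in S(\A_f),\quad\varphi_{u\lambda,r}(x_r)\ne0\quad\Longrightarrow\quad u\lambda_v=\lambda_v\text{ for all }v\mid r.
\end{equation}

\begin{proposition}\label{prop:vector}
Let $\lambda$ and $\mu$ be vertex families with $\mu\notin S(\Q)\lambda$. After possibly interchanging them, there is a generator $x$ with $\varphi_\lambda(x)\neq0$ such that
\begin{equation}\label{eq:vector}
\varphi_\lambda(ux)\in\{0,\varphi_\lambda(x)\},\qquad\varphi_\mu(ux)=0\qquad\text{for all }u\in S(\Q).
\end{equation}
If $\mu\in S(\A_f)\lambda$, every generator adapted to $\lambda$ has this property.
\end{proposition}

\begin{proof}
By \eqref{eq:equiv} we may consider $\varphi_{u\lambda}(x)$ and $\varphi_{u\mu}(x)$ instead. Let $x$ be a generator adapted to $\lambda$ and $\kappa$. The first condition in \eqref{eq:vector} and the last assertion follow from \eqref{eq:rigid}.

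Suppose that $\varphi_{u\mu}(x)\ne0$ and that $u\mu$ differs from $\lambda$ above $r$. At the place $v$ given by Lemma \ref{lem:tree}, the depth of $u\mu$ exceeds that of $\lambda$ by $d_v$. At the other place above $r$, if there is one, it is smaller by at most $d_v$. Hence $\delta_r(\mu)\ge\delta_r(\lambda)$. In case of equality $r$ splits, and $u\mu_{v'}$ lies $d_v$ steps from $\lambda_{v'}$ towards the core. If $\delta_r(\mu)\ne\delta_r(\lambda)$ for some $r$, we can arrange that $\delta_r(\mu)<\delta_r(\lambda)$, and we are done.

We now assume that $\delta_r(\mu)=\delta_r(\lambda)$ for all $r$. Call $r$ \emph{unbalanced} if there is a place $v\mid r$ with $\delta(\mu_v)>\delta(\lambda_v)$. Such an $r$ splits in $F$. By the above, $\varphi_{u\mu}(x)\neq0$ implies:
\begin{enumerate}
\item[(a)] $u\mu$ and $\lambda$ agree above all primes that are not unbalanced;
\item[(b)] if $\delta(\mu_v)>\delta(\lambda_v)$, the geodesic from $\lambda_v$ to $u\mu_v$ starts with $\kappa_v$;
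\item[(c)] $u\mu$ and $\lambda$ have the same feet at all places.
\end{enumerate}
If no prime is unbalanced, (a) contradicts the hypothesis, and we are done. So let $r$ be unbalanced, with $\delta(\mu_v)>\delta(\lambda_v)$.

The set of $u\in S(\Q)$ satisfying (c) does not depend on $\kappa$. It is empty or a coset of the stabilizer of the feet of $\mu$. This stabilizer is finite because $S(\R)$ is compact, so it consists of roots of unity in $\tK$. Since $-1$ acts trivially, there is at most one family $u\mu$ satisfying (c), unless $\tK=\Q(\zeta_5)$. In that case there are at most five, and $r\ge11$ because $r$ splits in $\Q(\sqrt5)$. There are $r+1$ edges at $\lambda_v$. We can therefore choose $\kappa_v$ so that (b) and (c) are incompatible, unless $r=2$ and there are two inner edges at $\lambda_v$. The same argument applies with $(\lambda,v)$ and $(\mu,v')$ interchanged.

It remains to treat the case that $2$ is the only unbalanced prime, both $v$ and $v'$ split in $K$, and
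\[
\delta(\lambda_v)=\delta(\mu_{v'})=0,\qquad\delta(\mu_v)=\delta(\lambda_{v'})=d\ge1.
\]
If $\varphi_{u\mu}(x)=0$ for all $u$, there is nothing to prove. Otherwise we replace $\mu$ by a translate and assume that (a) and (c) hold for $u=1$. In suitable eigenbases for $K$ at $v$ and $v'$ we then have
\[
(\lambda_v,\lambda_{v'})=([\Z_2^2],[\Lambda_d]),\qquad(\mu_v,\mu_{v'})=([\Lambda_d],[\Z_2^2]),\qquad\Lambda_d=\Z_2(1,1)+2^d\Z_2^2.
\]
Identify $V(\Q_2)$ with the matrices of bilinear forms in these bases. The functions $\varphi_{\lambda,2}$ and $\varphi_{\mu,2}$ are characteristic functions of lattices of equal covolume. After a common rescaling, these lattices consist of the matrices in $\Mat_2(\Z_2)$ whose row sums, respectively column sums, are divisible by $2^d$.

We keep the odd components of $x$ and replace $x_2$ by $\kzxz{1}{-1}{2}{-2}$. Then $x$ is still a generator with $\varphi_\lambda(x)\ne0$. The first condition in \eqref{eq:vector} still holds, by \eqref{eq:rigid} at the odd primes and because the factors at $2$ take only the values $0$ and $1$.

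Suppose that $\varphi_{u\mu}(x)\ne0$. Lift $u$ to $\pi\in\tilde S(\Q)$, with eigenvalues $a_1,a_2$ at $v$ and $b_1,b_2$ at $v'$, and put $\rho=\pi/\bar\pi$. By \eqref{eq:rigid}, $\pi$ fixes a vertex at every odd place, so $\rho$ is a unit there. At $2$ we have
\[
u^{-1}x_2=\begin{pmatrix}s&-t\\2/t&-2/s\end{pmatrix},\qquad s=\frac{a_1b_1}{\pi\bar\pi},\quad t=\frac{a_1b_2}{\pi\bar\pi}.
\]
This matrix is integral with even column sums. Hence one of $s,t$ has valuation $0$ and the other has valuation $1$. Since $st=a_1/a_2$ and $s/t=b_1/b_2$, the number $\rho$ has valuation $\pm1$ at each place above $2$.

It follows that $\beta=2(\rho+\bar\rho)$ lies in $\O_F$ and is a unit at $v$ and $v'$. So $\beta\equiv1\pmod{2\O_F}$ and $\beta\in\Z+\Z\sqrt D$. As $2$ splits in $F$, we have $D\ge17$. As $\rho\bar\rho=1$, we have $|\beta-\beta'|\le8<2\sqrt D$. Hence $\beta\in\Z$, and $\Q(\rho)$ is an imaginary quadratic subfield of $K$. This is impossible, because $K$ is not biquadratic.
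\end{proof}

\section{Prime divisors of CM values}
\label{sect:5}

\begin{theorem}\label{thm:unit}
Let $z$ and $w$ be primitive CM points with the same reflex field $\tK$ and with $w\notin\Gamma^*z$. Then there are infinitely many $m$ for which $\tPsi_m(z)/\tPsi_m(w)$ is not an algebraic unit. For given $z$, infinitely many $m$ have this property simultaneously for all conjugates $w\notin\Gamma^*z$ of $z$ over $\tK$.
\end{theorem}

\begin{proof}
We first assume that the hermitian lines $(V,Q_z)$ and $(V,Q_w)$ are isomorphic. An isomorphism is a rational isometry of $V$ taking one Hodge structure to the other. After replacing $w$ by $\iota w$ if necessary, we thus have $w\in G(\Q)^+z$. Write the two points as $[z,g_1]$ and $[z,g_2]$ with $g_i\in G(\Q)^+$, and put $\lambda=g_1o$, $\mu=g_2o$. If $\mu=\pi\lambda$ with $\pi\in\tilde S(\Q)$, then $g_2^{-1}\pi g_1\in\Gamma_0^*$ takes the first point to the second. So $\mu\notin S(\Q)\lambda$, and we may choose $x$ as in Proposition \ref{prop:vector}.

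Let $U\subset\hat\O_{\tK}^\times$ be an open subgroup fixing $\varphi_\lambda$ and $\varphi_\mu$. Let $\fa$ be a fractional ideal of $\tF$ whose completion contains the values of $Q$ on their supports, and let $\fb$ be the ideal of the idele $Q(x)$. The group $\norm_{\tK/\tF}U$ is open. By Dirichlet's theorem for ray classes there are infinitely many primes $\fl$ of $\tF$ of degree one for which we can find a totally positive $t\in\tF$ and an $e\in U$ with
\begin{equation}\label{eq:t}
t=\varpi_\fl\,Q(ex)
\end{equation}
as finite ideles. Here $\varpi_\fl$ is a uniformizer at $\fl$. Multiplying by totally positive units in $\norm_{\tK/\tF}U$, we can keep $t/t'$ between two fixed positive constants. From now on $l=\norm\fl$ is large. We claim that
\begin{equation}\label{eq:unique}
t_1\in\fl\fa\text{ totally positive},\quad\tr t_1=\tr t\quad\Longrightarrow\quad t_1=t.
\end{equation}
Indeed, $a=t_1/t$ lies in $\fa\fb^{-1}$ and is bounded at both real places. So it belongs to a finite set independent of $\fl$. If $a\ne1$, then $t(a-1)$ has trace zero, and hence the same valuation at $\fl$ and $\fl'$. For large $l$ these valuations are $1$ and $0$. This proves the claim.

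The values of $Q$ on $V\setminus\{0\}$ have mixed signs. Therefore the quadratic character of $\tK/\tF$ is $-1$ on the finite idele $Q(x)$, while it is $1$ on $t$. By \eqref{eq:t}, $\fl$ is inert in $\tK$. Choose $\fP$ above $\fl$, and let $y$ be as in Lemma \ref{lem:nearby}. The quotient $t/Q(y)$ is totally positive, a local norm away from $l$, and a unit at $l$. By Hasse's theorem it is the norm of an element of $\tK$. By weak approximation in $S$ we may take this element to be a unit at $l$. So we may assume that $Q(y)=t$.

By \eqref{eq:t} we now have $y=sex$ in $V(\A_f^l)$ for some $s\in S(\A_f)$ with $s_l=1$. By \eqref{eq:rec} there is a $\sigma\in\Gal(\bar\Q/\tK)$, corresponding to an idele with trivial component at $l$, such that $\sigma[z,g_i]=[z,\tilde sg_i]$ for a lift $\tilde s$ of $s$ with $\tilde s_l=1$. If $u\in S(\Q)$ is a unit at $l$, then $\varphi_{\lambda,l}(ux_l)=\varphi_{\mu,l}(ux_l)=1$, and \eqref{eq:equiv} gives
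\begin{equation}\label{eq:values}
\varphi^l_{s\lambda}(uy)=\epsilon(\det\tilde s)\varphi_\lambda(ux),\qquad\varphi^l_{s\mu}(uy)=\epsilon(\det\tilde s)\varphi_\mu(ux).
\end{equation}
In particular $\varphi^l_{s\lambda}(y)\neq0$, so that $\tr t=\det y=mD$ with a positive integer $m$. We have $l\nmid m$, because $\fl$ divides $t$ but not $t'$.

Let $y_1\in\bar V_z$ be $l$-integral with $\det y_1=mD$, and suppose that $\varphi^l_{s\lambda}(y_1)\ne0$ or $\varphi^l_{s\mu}(y_1)\ne0$. Then $Q(y_1)\in\fl\fa$, so $Q(y_1)=t$ by \eqref{eq:unique}. Hence $y_1=uy$ with $u\in S(\Q)$ a unit at $l$. We now apply Lemma \ref{lem:ord}. By \eqref{eq:vector} and \eqref{eq:values}, exactly one of $i^+,i^-$ is positive for $\sigma[z,g_1]$, and both vanish for $\sigma[z,g_2]$. Thus
\[
\ord_\fP\tPsi_m(\sigma[z,g_1])\ne c=\ord_\fP\tPsi_m(\sigma[z,g_2]).
\]
Since $\sigma$ takes $\tPsi_m$ to $\tPsi_m^{\pm1}$, the quotient $\tPsi_m(z)/\tPsi_m(w)$ is not a unit. Moreover $(mD)^2\ge4tt'=4l\norm\fb$, so $m$ tends to infinity with $l$.

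Next we assume that the two hermitian lines are not isomorphic. They have the same signs, so they differ at some finite place. We run the same argument with $\lambda=o$ and a generator $x$ adapted to it, and we choose $\fa$ so that it also contains $Q_w(L)$. As before, $\ord_\fP\tPsi_m(\sigma z)\ne c$. Lemma \ref{lem:nearby} applies to $w$ as well. If some $y_1\in\bar V_w$ contributed to $\ord_\fP\tPsi_m(\sigma w)$, then \eqref{eq:unique} would give $Q_w(y_1)=t$. Both lines would then represent $t$ at all finite places away from $l$, which is impossible for large $l$. Hence $\ord_\fP\tPsi_m(\sigma w)=c$.

Finally, the finitely many conjugates of $z$ over $\tK$ correspond to families $\mu\in S(\A_f)o$. By the last assertion of Proposition \ref{prop:vector}, the same $x$, and hence the same $\fl$ and $m$, serve for all those not in $\Gamma^*z$.
\end{proof}

\section{A uniform finiteness theorem}
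\label{sect:6}

For a primitive CM point $z$ let $\Delta(z)$ be the absolute discriminant of the order $\End(A_z)$. Only finitely many points of $X$ have bounded $\Delta(z)$. Let $\mathcal F\subset\H^2$ be a semialgebraic fundamental set for $\Gamma$ that is a finite union of Siegel sets. We write $h$ for the absolute logarithmic Weil height. We need the following results.

\begin{enumerate}
\item[(A)] There is an $\eta>0$ such that the Galois orbit of $z$ has size $\gg\Delta(z)^\eta$ \cite[Theorem 6.2]{Ed}.

\item[(B)] The real coordinates of a representative of $z$ in $\mathcal F$ have bounded degree and multiplicative height $\ll\Delta(z)^{O(1)}$ (cf.\ \cite{DY}). Indeed, after moving the cusp to $\infty$, the point is a root of $aZ^2+bZ+c\in\O_F[Z]$ with $|b^2-4ac|\ll\Delta(z)$ at both real places. The inequalities defining the Siegel set then bound $a$ and $b$.

\item[(C)] We have $h(\tPsi_m(z))\ll_{m,\varepsilon}\Delta(z)^\varepsilon$ for every $\varepsilon>0$. Indeed, the averaged Colmez formula gives this bound for the Faltings height of a surface with CM by $\O_K$ \cite[Section 3]{Ts}. There is an isogeny of degree at most $\Delta(z)^2$ from $A_z$ to such a surface, and it changes the Faltings height by at most $\log\Delta(z)$. Finally $h(\tPsi_m(z))\ll_m\max(1,h_{\mathrm{Fal}}(A_z))$ by the comparison with the modular height \cite{Fa}.

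\item[(D)] For every $n$ there is an $h_0>0$ such that $h(\alpha)\ge h_0$ whenever $\alpha\neq0$ is not a root of unity and lies in an abelian extension of a number field of degree at most $n$ \cite{AZ}.

\item[(E)] Consider a family of sets definable in $\R_{\mathrm{an,exp}}$, and algebraic points of bounded degree and multiplicative height at most $B$. In each member $Y$ of the family, all but $O_\varepsilon(B^\varepsilon)$ of these points lie on a connected semialgebraic subset of $Y$ of positive dimension. The constant is uniform in the family. This is the theorem of Pila and Wilkie in the form of \cite[Section 3]{Pi}.

\item[(F)] The map $\mathcal F\to X$ is definable in $\R_{\mathrm{an,exp}}$. Let $W\subset X\times X$ be a closed subvariety. If a special point of $\H^2\times\H^2$ lies on a connected semialgebraic set of positive dimension in the inverse image of $W$, then its image lies on a special subvariety of $W$ of positive dimension. This is the Ax--Lindemann theorem. For both statements see \cite{PT1,KUY}.
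\end{enumerate}

We also recall that the special curves on $X$ are the images of the curves $x^\perp$. A proper special subvariety of $X\times X$ that dominates both factors is the image of the graph of an element of $\mathcal C$. This follows from Goursat's lemma, since $\mathfrak{sl}_2(F)$ is a simple Lie algebra over $\Q$ with automorphism group $\PGl_2(F)\rtimes\Gal(F/\Q)$.

\begin{theorem}\label{thm:finite}
Let $\mathcal B_N$ be the set of pairs $(z,w)\in X\times X$ of primitive CM points with $w\notin\Gamma^*z$ such that $\Psi(z,f)/\Psi(w,f)$ is a root of unity for some non-constant $f\in\Z[j]$ of degree at most $N$. Then $\mathcal B_N$ is finite.
\end{theorem}

\begin{proof}
Let $(z,w)\in\mathcal B_N$ and $\Delta=\max(\Delta(z),\Delta(w))$. The numbers $\alpha_m=\tPsi_m(z)/\tPsi_m(w)$ with $1\le m\le N$ are multiplicatively dependent. We first find a relation with small exponents.

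Let $k$ be the compositum of the fields $M$ attached to $z$ and $w$. It is a CM field of degree at most $32$. The $\alpha_m$ lie in its abelian extension $H=k(z,w)$, and complex conjugation acts on $\Gal(H/k)$ by inversion. If $H$ contains a primitive $n$-th root of unity $\zeta$, then complex conjugation also acts trivially on $\Gal(k(\zeta)/k)$. This subgroup of $(\Z/n\Z)^\times$ is therefore killed by $2$, and it has index at most $32$. So the number of roots of unity in $H$ is bounded.

Divide the exponents of a relation by one of largest absolute value. We get $\sum\xi_m\alpha_m=0$ in the vector space $H^\times\otimes\Q$, with $|\xi_m|\le1$ and some $\xi_m=1$. The height extends to a norm on this space. Let $P$ be the least integer with $P\ge2$ and $Ph_0>\sum h(\alpha_m)$. By Dirichlet's approximation theorem there are integers $1\le b\le P^N$ and $c_m$ with $|b\xi_m-c_m|\le1/P$. The $c_m$ are not all zero, and $h(\prod\alpha_m^{c_m})<h_0$. By (D) this product is a root of unity. Multiplying the $c_m$ by its order and using (C), we obtain a non-trivial relation
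\[
\prod_{m\le N}\alpha_m^{c_m}=1,\qquad|c_m|\ll_{N,\varepsilon}\Delta^\varepsilon.
\]

For $(a,n)\in\R^N\times\R$ let $Y_{a,n}$ be the set of $(z^*,w^*)\in\mathcal F^2$, with both points outside $\tilde T_1,\dots,\tilde T_N$, such that
\[
\sum_{m\le N}a_m\operatorname{Log}\frac{\tPsi_m(z^*)}{\tPsi_m(w^*)}=2\pi in.
\]
Here $\operatorname{Log}$ is the principal branch. By (F) this is a definable family, and it depends only on $F$ and $N$. Every conjugate of $(z,w)$ over $F$ has a representative in some $Y_{c,n}$ with $n\in\Z$ and $|n|\le\sum|c_m|$. By (A), one of these sets contains $\gg\Delta^{\eta/2}$ such representatives. If $\Delta$ is large, then by (B) and (E) one of them lies on a connected semialgebraic subset of $Y_{c,n}$ of positive dimension.

Put $f=\sum c_mJ_m$, and let $W$ be the closure in $X\times X$ of the locus $\Psi(z^*,f)=\Psi(w^*,f)\in\C^\times$. By (F), a conjugate $(\sigma z,\sigma w)$ lies on a special subvariety $Z\subset W$ of positive dimension. Primitive CM points lie on no special curve, so each projection of $Z$ is a point or all of $X$. Since $\Psi(\cdot,f)$ is not constant, $Z$ is neither a fibre of a projection nor $X\times X$. Hence $Z$ is the image of the graph of some $g\in\mathcal C$, and $g$ leaves $\Psi(\cdot,f)$ invariant. By Lemma \ref{lem:stab} we have $g\in\Gamma^*$. So $\sigma w\in\Gamma^*\sigma z$, and therefore $w\in\Gamma^*z$. This contradiction shows that $\Delta$ is bounded.
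\end{proof}

\section{Class fields}
\label{sect:7}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
If $w\in\Gamma^*z$, the quotient is $\pm1$ by Lemma \ref{lem:stab}. Let $\mathcal P$ be the set of pairs of primitive CM points with the same reflex field and with $w\notin\Gamma^*z$. The set $\mathcal P\cap\mathcal B_1$ is finite. By Theorem \ref{thm:unit} there is an $N_0\ge1$ such that for each of its pairs some $\tPsi_m(z)/\tPsi_m(w)$ with $m\le N_0$ is not a root of unity. For the other pairs in $\mathcal P$ this holds with $m=1$.

Let $N\ge N_0$. For $(z,w)\in\mathcal P$ the homomorphism
\[
f\mapsto\Psi(z,f)/\Psi(w,f)\in\bar\Q^\times\otimes\Q
\]
is then non-zero on the polynomials of degree at most $N$, so its kernel has smaller rank. We exclude the constants, and the kernels belonging to the finitely many pairs in $\mathcal P\cap\mathcal B_N$. By the definition of $\mathcal B_N$, every remaining $f$ has the required property.

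The function $\Psi(\cdot,f)^2$ is a function on $X^*$ defined over $F$. If $\sigma\in\Gal(\bar\Q/M)$ fixes $\Psi(z,f)^2$, then $\Psi(\sigma z,f)=\pm\Psi(z,f)$. The points $z$ and $\sigma z$ have the same reflex field, so $\sigma$ fixes the image of $z$ in $X^*$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:swap}
Let $D$ be prime, let $z$ be a primitive CM point, and let $\sigma\in\Gal(\bar\Q/\tK)$. If $\sigma z\in\Gamma^*z$, then $\sigma z=z$ in $X$.
\end{lemma}

\begin{proof}
Otherwise $\sigma z=\iota z$ in $X$. By \eqref{eq:rec} we then have $\iota z=\gamma z$ in $\H^2$ with $\gamma\in G(\Q)^+$. So $\iota\gamma$ is an isometry of determinant $-1$ that preserves the Hodge structure on $V$. But the Hodge isometries form the group $S(\Q)\subset\SO(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Suppose that \eqref{eq:gen} fails for $z$ and $f$. Then some $\sigma\in\Gal(\bar\Q/M)$ fixes $\Psi(z,f)$ but not $z$. The point $w=\sigma z$ has the same reflex field as $z$ and satisfies $\Psi(w,f)=\Psi(z,f)$. By Lemma \ref{lem:swap} we have $w\notin\Gamma^*z$. So (i) follows from Theorem \ref{thm:sep}, (ii) from Theorem \ref{thm:finite}, and (iii) from the last assertion of Theorem \ref{thm:unit}.
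\end{proof}

\section{The function field}
\label{sect:8}

\begin{proof}[Proof of Theorem \ref{thm:field}]
Let $\Sigma$ be the union of the intersections $|\tilde T_m|\cap|\tilde T_n|$ of supports, over all $m,n$ such that $mn$ is not a square. At a point of $\Sigma$ there are two independent Hodge classes in $V$, so it is a CM point.

We claim that $\Sigma$ is dense in $X$. Every $z\in\H^2$ is a transversal intersection $x_1^\perp\cap x_2^\perp$ with $x_i\in V(\R)$. We can approximate the directions of $x_1,x_2$ by vectors in $\kzxz1000+DL$, where $\psi=1$. A congruence condition modulo an auxiliary prime ensures that the product of their determinants is not a square. Since $x^\perp$ and $\det x$ determine $\pm x$, there is no cancellation in $\tilde T_m$. The claim follows.

Let $k\subset\C(X^*)$ be the field generated over $\C$ by all $\tPsi_m^2$, and let $\rho$ be an automorphism over $k$ of an algebraic closure of $\C(X)$. The compositum of $\C(X)$ and $\rho\,\C(X)$ is the function field of a surface $Z$ with two dominant maps $p_1,p_2$ to $X$, and $\tPsi_m^2\circ p_1=\tPsi_m^2\circ p_2$ for all $m$. After shrinking $Z$, both maps are \'etale morphisms to the smooth locus of $X$. Comparing divisors, we find that $p_1^{-1}|\tilde T_m|=p_2^{-1}|\tilde T_m|$, and hence $p_1^{-1}\Sigma=p_2^{-1}\Sigma$.

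So the closure of the image of $Z$ in $X\times X$ is a surface with a Zariski dense set of special points. It is special by the Andr\'e--Oort theorem for subvarieties of Siegel modular varieties \cite{PT1,Ts}. As it dominates both factors, it is the image of the graph of some $g\in\mathcal C$. This $g$ leaves $\tPsi_1^2$ invariant, and $g\in\Gamma^*$ by Lemma \ref{lem:stab}. Thus $\rho$ fixes $\C(X^*)$. Since $\rho$ was arbitrary, $k=\C(X^*)$.

This field is finitely generated, so finitely many $m$ suffice. The $\tPsi_m$ are defined over $F$, so the statement descends to $F$. If $D$ is prime, the $\tPsi_m$ themselves belong to $F(X^*)$.
\end{proof}

\section{Further remarks and open problems}
\label{sect:9}

1. Does $\tPsi_1(z)$ generate $M(z)$ at every primitive CM point when $D$ is prime? Theorem \ref{thm:class}(ii) leaves finitely many points for each $F$. Our proof gives no effective bound for them, and hence none for the degree of the polynomial in Theorem \ref{thm:class}(i).

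2. The condition on the reflex fields in Theorem \ref{thm:sep} is probably necessary. For the non-Galois fields of class number one computed in \cite[Sections 7 and 8]{BY2}, the functions $\tPsi_1$ and $\tPsi_2$ numerically take the same values at two points with different reflex fields. By Theorem \ref{thm:finite}, for given non-constant $f$ this can happen only for finitely many pairs.

3. Does Theorem \ref{thm:class}(iii) hold for all sufficiently large $m$? The indices that we construct are the numbers $\tr(t)/D$ with $t$ as in \eqref{eq:t}, and we do not control their distribution.

\end{document}
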